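\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\def\eps{\epsilon}
\def\R{\mathbb R}
\def\RD{\mathbb R^D}
\def\One{\mathbf 1}
\def\init{\mathrm{in}}
\def\pO{\partial\Omega}
\def\<{\langle}
\def\>{\rangle}
\def\lA{\langle\!\langle}
\def\rA{\rangle\!\rangle}
\def\QQ{\mathcal Q}
\def\DD{\mathcal D}

\begin{document}

\title[A Truncated Logarithm and the Acoustic Limit]
{A Truncated Logarithm and the Acoustic Limit for the Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the acoustic limit for renormalized
solutions of the Boltzmann equation in a bounded domain with Maxwell
reflection. A truncated logarithm reduces the conservation defects to one
inequality between four numbers. For fluctuations of size $o(\eps^{1/2})$
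the proof applies to every renormalized solution. For size $O(\eps^{1/2})$
it applies to those that conserve mass and, up to the usual defect,
momentum, as the solutions built by the existence theory do. The theorem of
Jiang, Levermore, and Masmoudi is stated without this last restriction. We
do not remove it, and we show that the compactness assertion on which their
proof rests is false in the acoustic scaling.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RD$, $D\geq2$, be a smooth bounded domain with outward
unit normal $n$. Small disturbances of an inviscid gas at rest in $\Omega$
obey the acoustic system
\begin{equation}\label{acoustic}
\begin{gathered}
\partial_t\rho+\nabla_x\cdot u=0,\qquad
\partial_tu+\nabla_x(\rho+\theta)=0,\qquad
\tfrac D2\partial_t\theta+\nabla_x\cdot u=0,\\
u\cdot n=0\quad\text{on }\pO .
\end{gathered}
\end{equation}
This note concerns its derivation from the Boltzmann equation. Write the
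kinetic density as $MG_\eps$, with $M(v)=(2\pi)^{-D/2}e^{-|v|^2/2}$. At
Knudsen number $\eps$ the equation reads
\begin{equation}\label{boltzmann}
\begin{gathered}
\partial_tG_\eps+v\cdot\nabla_xG_\eps=\frac1\eps\QQ(G_\eps,G_\eps),
\qquad G_\eps|_{t=0}=G_\eps^\init,\\
\QQ(G,G)=\iint_{\mathbb S^{D-1}\times\RD}
(G'G_1'-GG_1)\,b(\omega,v_1-v)\,d\omega\,M_1dv_1 .
\end{gathered}
\end{equation}
The subscript and the primes indicate evaluation at $v_1$,
$v'=v+\omega\,\omega\cdot(v_1-v)$, and $v_1'=v+v_1-v'$. We impose Maxwell's
condition with a fixed accommodation coefficient $\alpha\in[0,1]$:
\begin{equation}\label{maxwell}
G_\eps(v-2(v\cdot n)n)=(1-\alpha)G_\eps(v)+\alpha\<G_\eps\>_{\pO}
\quad\text{for }x\in\pO,\ v\cdot n>0 .
\end{equation}
Here $\<\phi\>_{\pO}=\sqrt{2\pi}\int_{v\cdot n>0}\phi\,v\cdot n\,Mdv$ is an
average with respect to a probability measure. If
$G_\eps=1+\delta_\eps g_\eps$ with $\delta_\eps\to0$, one expects $g_\eps$
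to approach
\begin{equation}\label{infmax}
g=\rho+v\cdot u+\tfrac12(|v|^2-D)\,\theta ,
\end{equation}
where $(\rho,u,\theta)$ solves \eqref{acoustic}.

The renormalized solutions of DiPerna and Lions \cite{DiPL} are not known
to satisfy all the local conservation laws. Bardos, Golse, and Levermore
\cite{BGL} therefore worked with approximate laws and showed that their
defects vanish in the limit. This gave the acoustic limit on the torus for
bounded kernels and $\delta_\eps|\log\delta_\eps|=o(\eps)$. Golse and
Levermore \cite{GL} controlled the defects by the entropy dissipation. They
reached hard potentials and $\delta_\eps=o(\sqrt\eps)$, up to a logarithm.
For classical solutions no relation between $\delta_\eps$ and $\eps$ is
needed \cite{GJJ}.

The closest work is that of Jiang, Levermore, and Masmoudi \cite{JLM}.
Their Theorem~3.1 asserts the limit in bounded domains, for the hard and
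soft kernels of \cite{LM} and $\delta_\eps=O(\sqrt\eps)$. The proof uses
algebraic decompositions of the defects, a dissipation estimate from
\cite{GL}, boundary estimates from \cite{MS,JM}, and the nonlinear
compactness theorem of \cite{LM}, which depends on $L^1$ velocity averaging
\cite{GS1}. They also remark that $\delta_\eps=o(\sqrt\eps)$ can be reached
without averaging.

Our proof uses none of these results. We renormalize with a difference of
two functions $\log^+(L/G)$, where $LM$ is a Maxwellian hotter than $M$.
Because $LL_1=L'L_1'$, the defect is bounded pointwise by the dissipation
and by the part of $G$ above $L$. On that part the entropy absorbs the
velocity weights, so no logarithm is lost. This settles
$\delta_\eps=o(\sqrt\eps)$ for all renormalized solutions and all
DiPerna--Lions kernels. When $\delta_\eps$ is comparable to $\sqrt\eps$, we
show that the defect sits on a few small balls. Cutting them out gives the
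conservation of $D\theta-2\rho$, again for all renormalized solutions. The
mass and momentum laws that the existence theory provides then complete the
system.

\emph{In one respect this falls short of the statement in \cite{JLM}.}
When $\delta_\eps$ is comparable to $\sqrt\eps$ we assume those two laws,
whereas \cite{JLM} does not include them in its notion of solution. The
argument of \cite{JLM} does not cover this case either. It relies on a
compactness property that was proved in \cite{LM} for the Navier--Stokes
scaling and that fails in the acoustic scaling, as
Proposition~\ref{counter} shows. As far as we know, the critical case
without the two laws is open.

Several of our ideas are borrowed. The overall scheme is that of
\cite{BGL,GL}. Square-root fluctuations are used as in \cite{GS2,SR}. The
use of the Darroz\`es--Guiraud information follows \cite{MS}, and the
multiplier $v\cdot n$ is a standard device for traces \cite{Misch}. The heat
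flux is treated as in \cite{BGL3,LM}, and Lemma~\ref{balls} is an elementary
variant of the relaxation and dispersion argument of \cite{GS1,GS2}. We know
of no earlier use of the renormalization \eqref{renorm} or of
Lemma~\ref{four}.

Section 2 fixes the setting. Section 3 states the theorem and reduces it to
three propositions. These concern the defects (Section 4), the boundary
(Section 5), and the critical scaling (Section 6).

\section{Framework}

We write $\sigma=1+|v|^2$, $\<\phi\>=\int\phi\,Mdv$, and
$\Delta\phi=\phi+\phi_1-\phi'-\phi_1'$. A \emph{collision invariant} is a
linear combination of $1$, $|v|^2$, and the components of $v$. It is
classical that these are the only $\phi\in L^2(Mdv)$ with $\Delta\phi=0$
almost everywhere \cite{CIP}.

\subsection{Assumptions on the Collision Kernel}

The kernel $b(\omega,z)$ is positive almost everywhere and depends only on
$|z|$ and $|\omega\cdot z|$. Put $\bar b(z)=\int b\,d\omega$ and
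$a(v)=\int\bar b(v_1-v)M_1dv_1$. We use the first four of the five
assumptions in \cite{JLM,LM}.
\begin{itemize}
\item[(B1)] $\bar b$ is locally integrable, and for each $R$ one has
$\int_{|v_1|\leq R}\bar b(v_1-v)\,dv_1=o(\sigma)$ as $|v|\to\infty$.
\item[(B2)] $a\geq c\,\sigma^{\beta_a}$ for some $c>0$ and $\beta_a\in\R$.
\item[(B3)] For some $s\in(1,\infty]$, the function
$\bar b(v_1-v)/(aa_1)$ is bounded in $L^s(a_1M_1dv_1)$ uniformly in $v$.
\item[(B4)] The map
$\phi\mapsto a^{-1}\iint(\phi'+\phi_1')\,b\,d\omega\,M_1dv_1$ is compact on
$L^2(aMdv)$.
\end{itemize}
Only (B1) is needed before Section 6. Summing it over unit cubes and using
dominated convergence, we find that
\begin{equation}\label{nu}
\nu(v):=\int\bar b(v_1-v)\,e^{-|v_1|^2/8}dv_1
\quad\text{satisfies}\quad a\leq\nu\leq C\sigma,\quad
\lim_{|v|\to\infty}\frac\nu\sigma=0 .
\end{equation}
Thus $d\mu=b\,d\omega\,M_1dv_1\,Mdv$ is a finite measure. We denote
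integration against it by $\lA\,\cdot\,\rA$. It is invariant under
$v\leftrightarrow v_1$ and under $(v,v_1)\leftrightarrow(v',v_1')$.

Section 6 uses the Fredholm alternative, which holds under (B1)--(B4); see
\cite{LM} or \cite[Section 2.2]{JM}. If $1<p<\infty$ and
$B\in L^p(a^{1-p}Mdv)$ is orthogonal to the collision invariants, then
\begin{equation}\label{fredholm}
B=\iint\Delta\widehat B\;b\,d\omega\,M_1dv_1
\quad\text{for some }\widehat B\in L^p(aMdv).
\end{equation}

\subsection{DiPerna--Lions--Mischler Theory}

Let $h(z)=z\log z-z+1$ and $H(G)=\int_\Omega\<h(G)\>\,dx$, and set
\[
X=GG_1,\qquad X'=G'G_1',\qquad r=(X'-X)\log(X'/X).
\]
Here $r=0$ if $X=X'=0$, and $r=\infty$ if just one of them vanishes. Recall
that $(\sqrt z-1)^2\leq h(z)\leq(z-1)^2$ and
$4(\sqrt{X'}-\sqrt X)^2\leq r$.

We take the notion of solution from \cite[Theorem 2.1]{JLM}. A
\emph{renormalized solution} is a function $G\geq0$, continuous in time
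into weak $L^1(Mdv\,dx)$, with $G(0)=G^\init$. It has a nonnegative, almost
everywhere finite trace $\gamma G$ that obeys \eqref{maxwell} almost
everywhere, and it has the following two properties. First, with $G_+$ the
outgoing part of $\gamma G$ and $\bar G=\<G_+\>_{\pO}$,
\begin{equation}\label{entropy}
H(G(t))+\frac1{4\eps}\int_0^t\!\!\int_\Omega\lA r\rA
+\frac\alpha{\sqrt{2\pi}}\int_0^t\!\!\int_{\pO}
\big(\<h(G_+)\>_{\pO}-h(\bar G)\big)\leq H(G^\init).
\end{equation}
Second, for every $\Gamma\in C^1([0,\infty))$ with $\sqrt{1+z}\,\Gamma'(z)$
bounded, and every $Y\in C^1(\RD\times\overline\Omega)$ with compact support,
\begin{multline}\label{weak}
\Big[\int_\Omega\<\Gamma(G)Y\>\Big]_0^t
-\int_0^t\!\!\int_\Omega\<\Gamma(G)\,v\cdot\nabla_xY\>
+\int_0^t\!\!\int_{\pO}\<\Gamma(\gamma G)Y\,v\cdot n\>\\
=\frac1\eps\int_0^t\!\!\int_\Omega\<\Gamma'(G)\QQ(G,G)Y\>.
\end{multline}
(In \cite{JLM} more test functions $Y$ are allowed; we do not need them.)
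Such a solution exists whenever $H(G^\init)<\infty$ \cite{DiPL,Misch}.

We call a renormalized solution \emph{conservative} if, for all $t\geq0$,
$\chi\in C^1(\overline\Omega)$, and $\varphi\in C^1_c(\Omega;\RD)$,
\begin{gather}
\Big[\int_\Omega\chi\<G\>\Big]_0^t
=\int_0^t\!\!\int_\Omega\nabla\chi\cdot\<vG\>,\label{mass}\\
\bigg|\Big[\int_\Omega\varphi\cdot\<vG\>\Big]_0^t
-\int_0^t\!\!\int_\Omega\nabla\varphi:\<v\otimes v\,G\>\bigg|
\leq4t\,\|\nabla\varphi\|_\infty H(G^\init).\label{momentum}
\end{gather}

\smallskip
\noindent{\bf Remark.} These laws are by-products of the existence theory;
see \cite{LiM}, and \cite[Chapter 2]{SR} for bounded domains. Solutions are
obtained there as weak limits of approximations $G^k$ that conserve mass and
momentum locally and obey the entropy inequality. Since
$|v|^2z\leq4h(z)+4e^{|v|^2/4}$, we have
\[
\int_\Omega\<\One_{|v|>R}\,|v|^2G^k\>\leq4H(G^k)+o(1)
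\quad\text{as }R\to\infty,
\]
uniformly in $k$. Hence the mass law passes to the limit, and the momentum
law does so with the error in \eqref{momentum}.

\section{Main Result}

\subsection{Main Theorem}

\begin{Thm}[Weak Acoustic Limit]\label{main}
Let $b$ satisfy {\rm(B1)--(B4)}, and let $0<\delta_\eps=O(\sqrt\eps)$. Let
$G^\init_\eps=1+\delta_\eps g^\init_\eps\geq0$ satisfy
$\int_\Omega\<G_\eps^\init\>\,dx=1$ and
$H(G_\eps^\init)\leq C^\init\delta_\eps^2$. Suppose that
\[
\Big(\<g_\eps^\init\>,\ \<v\,g_\eps^\init\>,\
\big\<(\tfrac1D|v|^2-1)\,g_\eps^\init\big\>\Big)
\to(\rho^\init,u^\init,\theta^\init)\in L^2(\Omega)
\]
in the sense of distributions. Let $G_\eps=1+\delta_\eps g_\eps$ be
renormalized solutions with these data. Assume that either
\begin{itemize}
\item[(a)] $\delta_\eps=o(\sqrt\eps)$, or
\item[(b)] each $G_\eps$ is conservative.
\end{itemize}
Then for every $T$ the fluctuations $g_\eps$ converge weakly in
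$L^1(\sigma Mdv\,dx\,dt)$ over $\RD\times\Omega\times[0,T]$ to the function
\eqref{infmax}, where $(\rho,u,\theta)\in C([0,\infty);L^2(\Omega))$ is the
unique solution of \eqref{acoustic} with data
$(\rho^\init,u^\init,\theta^\init)$. Moreover $\int_\Omega\rho\,dx=0$.
\end{Thm}

The alternative (a) or (b) is the only hypothesis added to those of
\cite[Theorem 3.1]{JLM}. In case (a) the proof uses only (B1).

\subsection{Proof of the Main Theorem}

We write $G$ and $\delta$ for $G_\eps$ and $\delta_\eps$, take $\eps$ small,
and fix $T$. Constants never depend on $\eps$. By \eqref{entropy},
\begin{equation}\label{bounds}
\sup_tH(G(t))\leq C\delta^2,\qquad
\int_0^\infty\!\!\int_\Omega\lA r\rA\leq C\eps\delta^2 .
\end{equation}
Hence $w=2(\sqrt G-1)/\delta$ is bounded in $L^\infty(dt;L^2(Mdv\,dx))$.

\smallskip\noindent\emph{The renormalization.}
Put $K(v)=\exp(2+|v|^2/16)$. Where $G>K$ we have
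$h(G)\geq\frac12G\log G\geq\sigma G/32$. Therefore
\begin{equation}\label{tail}
\sup_t\int_\Omega\<\sigma G\One_{G>K}\>\leq C\delta^2,\qquad
\sup_t\int_\Omega\<\sigma G\>\leq C .
\end{equation}
Throughout, $\zeta$ is a collision invariant with $|\zeta|\leq\log K$. Every
collision invariant has a nonzero multiple of this kind, and $\zeta=1$ is
allowed. Define
\begin{equation}\label{renorm}
\beta_\zeta(z,v)=\log^+\frac{K^2e^\zeta}z-\log^+\frac{K^2}z,\qquad
\Gamma_\zeta(z,v)=\int_1^z\beta_\zeta(y,v)\,dy .
\end{equation}
Then $\beta_\zeta$ lies between $0$ and $\zeta$. It equals $\zeta$ for
$z\leq K$, which also defines it at $z=0$, and it vanishes for $z\geq K^3$.
We suppress the argument $v$.

The three fluctuations $g_\eps$, $w$, and $\Gamma_\zeta(G)/\delta$ are
related by
\begin{equation}\label{close}
\sup_t\int_\Omega\big\<\sigma|g_\eps-w|
+\sigma^{1/2}|\delta^{-1}\Gamma_\zeta(G)-\zeta w|\big\>
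\leq C\delta|\log\delta|^2 .
\end{equation}
To see this, let $\Theta=\min\{(\sqrt G-1)^2,\,K^3+\sqrt G\}$. Treating
$G\leq K$ and $G>K$ separately gives
\[
\delta|g_\eps-w|=(\sqrt G-1)^2\leq\Theta+G\One_{G>K},\qquad
|\Gamma_\zeta(G)-\delta\zeta w|\leq C\sigma\Theta .
\]
By \eqref{tail} it remains to bound $\int_\Omega\<\sigma^2\Theta\>$. The
region $\sigma\leq16|\log\delta|$ contributes at most
$C\delta^2|\log\delta|^2$. The rest contributes at most $C\delta^2$ by the
Cauchy--Schwarz inequality, because $K^3+\sqrt G$ is bounded in
$L^2(Mdv\,dx)$ and $\<\sigma^4\One_{\sigma>16|\log\delta|}\>\leq C\delta^4$.
This proves \eqref{close}.

\smallskip\noindent\emph{Limit points.}
Along a subsequence, $w\to g$ weakly-$*$ in $L^\infty(dt;L^2(Mdv\,dx))$. By
\eqref{close}, $g_\eps\to g$ in the topology of the theorem, and the three
moments of $w(0)$ converge weakly in $L^2$ to
$(\rho^\init,u^\init,\theta^\init)$. Substituting $\sqrt G=1+\delta w/2$ in
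$\sqrt{X'}-\sqrt X$ yields
\begin{equation}\label{deltaw}
|\Delta w|\leq\frac{\sqrt r}\delta
+\frac\delta2\big(|ww_1|+|w'w_1'|\big).
\end{equation}
Integrated over $[0,T]\times\Omega$ and against
$\min(b,1)\,d\omega\,M_1dv_1\,Mdv$, the right side is
$O(\sqrt\eps+\delta)$. So $\Delta g=0$, and $g$ has the form \eqref{infmax}.

\smallskip\noindent\emph{The limiting equations.}
We claim that, for almost every $t$,
\begin{align}
\int_\Omega\chi\,(\rho(t)-\rho^\init)
&=\int_0^t\!\!\int_\Omega\nabla\chi\cdot u
&&\forall\chi\in C^1(\overline\Omega),\label{L1}\\
\int_\Omega\varphi\cdot(u(t)-u^\init)
&=\int_0^t\!\!\int_\Omega(\rho+\theta)\,\nabla\cdot\varphi
&&\forall\varphi\in C_c^1(\Omega;\RD),\label{L2}\\
D\theta(t)-2\rho(t)&=D\theta^\init-2\rho^\init .\label{L3}
\end{align}
Proposition~\ref{defect} gives, for $\chi\in C^1(\overline\Omega)$, the
approximate conservation law
\begin{multline}\label{approx}
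\Big[\int_\Omega\chi\<\Gamma_\zeta(G)\>\Big]_0^t
-\int_0^t\!\!\int_\Omega\nabla\chi\cdot\<v\,\Gamma_\zeta(G)\>
+\int_0^t\!\!\int_{\pO}\chi\<v\cdot n\,\Gamma_\zeta(\gamma G)\>\\
=\frac1\eps\int_0^t\!\!\int_\Omega\chi\,\DD_\zeta ,
\end{multline}
where $\DD_\zeta=\lA\beta_\zeta(G)(X'-X)\rA$. It also shows that the right
side is $O(\delta^2+\delta^2/\sqrt\eps)$.

In case (a) this is $o(\delta)$. The boundary term vanishes if $\chi$ has
compact support. If $\zeta=1$, it is $o(\delta)$ for every $\chi$, by
Proposition~\ref{boundary}. Divide by $\delta$ and pass to the weak limit
using \eqref{close}. Taking for $\zeta$ multiples of $1$, $v_i$, and
$|v|^2-D-2$ gives \eqref{L1}, \eqref{L2}, and \eqref{L3}, because
\[
\begin{gathered}
\<v\otimes v\,g\>=(\rho+\theta)I,\\
\<(|v|^2-D-2)\,g\>=D\theta-2\rho,\qquad \<v\,(|v|^2-D-2)\,g\>=0 .
\end{gathered}
\]

In case (b) we may assume, after a further extraction, that
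$\delta/\sqrt\eps$ stays away from zero, since otherwise (a) applies.
Dividing \eqref{mass} and \eqref{momentum} by $\delta$ and passing to the
limit gives \eqref{L1} and \eqref{L2}. Proposition~\ref{critical} gives
\eqref{L3}.

\smallskip\noindent\emph{Identification of the limit.}
The acoustic operator is skew-adjoint, so \eqref{acoustic} has a solution in
$C([0,\infty);L^2)$, and this solution satisfies \eqref{L1}--\eqref{L3}.
These relations have only one solution in $L^\infty_{loc}(dt;L^2)$. Indeed,
for zero data let $c^2=1+2/D$, $P=\int_0^t\rho$, and $U=\int_0^tu$. Then
\eqref{L2} and \eqref{L3} say that $u=-c^2\nabla P$, so
$P(t)\in H^1(\Omega)$. By density we may take $\chi=P(t)$ in \eqref{L1},
which gives $\frac d{dt}(c^2\|P\|_2^2+\|U\|_2^2)=0$. So the solution is
zero. Hence the whole family converges.

Finally, $G_\eps^\init\to1$ in $L^1(Mdv\,dx)$, so the normalization forces
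$|\Omega|=1$ and $\int_\Omega\<g_\eps^\init\>=0$. Taking $\chi=1$ in
\eqref{L1} gives $\int_\Omega\rho=0$. \qed

\section{Removal of the Conservation Defects}

The defects are controlled by the dissipation together with
\[
m=\<\nu\,G\One_{G>K}\> .
\]
By \eqref{nu} and \eqref{tail}, $\sup_t\int_\Omega m\leq C\delta^2$.

\begin{Prop}\label{defect}
The identity \eqref{approx} holds. For every measurable set
$A\subset[0,T]\times\Omega$,
\begin{equation}\label{defectbound}
\frac1{\eps\delta}\iint_A|\DD_\zeta|
\leq C\delta+C\Big(\frac1\eps\iint_Am\Big)^{1/2}
\leq C\delta+C\frac\delta{\sqrt\eps}.
\end{equation}
\end{Prop}

\begin{proof}
We first check integrability. Distinguishing $X'>KX$ from $X'\leq KX$, we get
\[
|X'-X|\,\One_{G\leq K^3}\log K\leq r+G_1K^4\log K .
\]
Since $MK^4\log K\leq Ce^{-|v|^2/8}$, the right side is integrable against
$d\mu\,dx\,dt$ on bounded time intervals, by \eqref{nu}, \eqref{bounds}, and
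\eqref{tail}. In the same way, $|X'-X|$ is integrable on $\{G\leq z_0\}$ for
any constant $z_0$.

Let $\xi(v)$ be a smooth cutoff. The continuous function $\xi\beta_\zeta$ is
a uniform limit of finite sums of smooth products $\xi_j(v)\beta_j(z)$, all
supported in one compact set. Apply \eqref{weak} with
$\Gamma(z)=\int_1^z\beta_j$ and $Y=\chi\xi_j$, sum, pass to the limit, and
then let $\xi\uparrow1$. The integrability just proved and the bound
$|\Gamma_\zeta|\leq K^3\log K$ justify both limits. This gives
\eqref{approx}.

The symmetries of $\mu$ now give
$\DD_\zeta=\frac14\lA\Delta\beta_\zeta(G)\,(X'-X)\rA$. Almost everywhere
$r<\infty$, so either $X=X'=0$ or all four values of $G$ are positive. Let
$L$ be $K^2e^\zeta$ or $K^2$. Then $K\leq L\leq K^3$, and $LL_1=L'L_1'$
because $\log L$ is a collision invariant. Apply Lemma~\ref{four} below to
the four values of $G/L$ and multiply by $LL_1$. The result is
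\[
\big|\Delta\log^+(L/G)\big|\,|X'-X|\leq2r+\sqrt{3rW},
\]
where $W$ is the sum of $GL_1\One_{G>L}$ and its three images under the
symmetries of $\mu$. Since $L_1M_1\leq Ce^{-|v_1|^2/8}$, we have
$\lA W\rA\leq Cm$. Hence
\[
|\DD_\zeta|\leq\lA r\rA+C\sqrt{\lA r\rA\,m},
\]
and \eqref{defectbound} follows from \eqref{bounds} and the Cauchy--Schwarz
inequality.
\end{proof}

\begin{Lem}\label{four}
Let $f,f_1,f',f_1'$ be positive numbers, and let $S$ be the sum of those
that exceed $1$. Put
\[
Z=ff_1,\qquad A=\log^+\frac1f+\log^+\frac1{f_1},
\]
define $Z'$ and $A'$ likewise, and let $\varrho=(Z'-Z)\log(Z'/Z)$. Then
\[
|A-A'|\,|Z'-Z|\leq2\varrho+\sqrt{3\varrho S}.
\]
\end{Lem}

\begin{proof}
By symmetry assume $A\geq A'$, and let $\lambda=|\log(Z'/Z)|$. If
$A-A'\leq2\lambda$, the left side is at most $2\varrho$.

Suppose $A-A'>2\lambda$. Then $A>0$, so one of $f,f_1$ is less than $1$, say
$f$. If $f_1\leq1$, then $Z=e^{-A}$ and $Z'\geq e^{-A'}$. This would give
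$\lambda\geq A-A'$, a contradiction. So $f_1>1$ and $Z=f_1e^{-A}$. As
$\lambda<A/2$, we get $\max(Z,Z')\leq f_1e^{-A/2}$. Since
$|Z'-Z|\leq\lambda\max(Z,Z')$, it follows that
\[
(A-A')^2(Z'-Z)^2\leq A^2\varrho\max(Z,Z')
\leq A^2e^{-A/2}\varrho f_1\leq3\varrho S. \qedhere
\]
\end{proof}

\section{Limit of the Boundary Mass-Flux Term}

Fix a smooth function $\psi$ with values in $[0,1]$ that vanishes on $[0,2]$
and equals $1$ on $[3,\infty)$.

\begin{Prop}\label{boundary}
The flux $j=\<v\cdot n\,\Gamma_1(\gamma G)\>$ satisfies
$\int_0^T\!\int_{\pO}|j|\leq C\delta^{3/2}$.
\end{Prop}

\begin{proof}
Since $\Gamma_1$ is radial in $v$, condition \eqref{maxwell} gives
\[
\sqrt{2\pi}\,j=\<\Gamma_1(G_+)-\Gamma_1(\widehat G)\>_{\pO},\qquad
\widehat G=(1-\alpha)G_++\alpha\bar G .
\]
This vanishes when $\alpha=0$, so let $\alpha>0$. Then $\bar G$ is finite
almost everywhere. Put $d=\sqrt{G_+}-\sqrt{\bar G}$ and $J=\<d^2\>_{\pO}$.
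We have
\[
\<h(G_+)\>_{\pO}-h(\bar G)=\<\bar G\,h(G_+/\bar G)\>_{\pO}\geq J,
\]
so \eqref{entropy} gives $\int_0^T\!\int_{\pO}J\leq C\delta^2$.

Suppose first that $\bar G\leq4$. The function $z-1-\Gamma_1(z)$ is
$1$-Lipschitz and vanishes for $z\leq K$. Also
$\<G_+-\widehat G\>_{\pO}=0$, and $\widehat G$ lies between $G_+$ and
$\bar G$. As $K>7$, it follows that
\[
|j|\leq\<(G_+-\bar G)\One_{G_+>K}\>_{\pO}\leq CJ .
\]
For any value of $\bar G$, the function $\Gamma_1$ is $1$-Lipschitz and
constant for $z\geq K^3$. Hence
\[
|\Gamma_1(G_+)-\Gamma_1(\widehat G)|
\leq|G_+-\bar G|\,\One_{\min(G_+,\bar G)\leq K^3}\leq d^2+2K^{3/2}|d| .
\]
Together these bounds give $|j|\leq CJ+C\sqrt J\,\One_{\bar G>4}$. So it
suffices to show that $\{\bar G>4\}$ has measure $O(\delta)$ in
$[0,T]\times\pO$.

Extend $n$ smoothly to $\overline\Omega$, and let $\xi(v)\geq0$ be a nonzero
radial test function. Use \eqref{weak} with $\Gamma=\psi$ and
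$Y=\xi\,v\cdot n$. Lemma~\ref{psi} below gives
\[
\int_0^T\!\!\int_{\pO}\<\psi(\gamma G)\,\xi\,(v\cdot n)^2\>\leq C\delta .
\]
For each outgoing $v$ we have $\One_{\bar G>4}\leq\psi(G_+)+Cd^2$.
Multiplying by $\xi\,(v\cdot n)^2M$ and integrating gives the required bound.
\end{proof}

\begin{Lem}\label{psi}
One has $\sup_t\int_\Omega\<\psi(G)\>\leq C\delta^2$ and, for each $R$,
\[
\frac1\eps\int_0^T\!\!\int_\Omega
\big\<\One_{|v|\leq R}\,|\psi'(G)\QQ(G,G)|\big\>\leq C\delta .
\]
\end{Lem}

\begin{proof}
The first bound holds because $\psi\leq Ch$. For the second, use
$|X'-X|\leq r+\sqrt{rX}$. Since $G_1\leq K_1+G_1\One_{G_1>K_1}$,
\[
\lA\One_{|v|\leq R}\One_{2<G<3}\,X\rA\leq C\<\One_{G>2}\>+Cm ,
\]
and the integral of the right side over $\Omega$ is $O(\delta^2)$. By
\eqref{bounds} and the Cauchy--Schwarz inequality, the quantity to be
estimated is at most $C(\delta^2+\delta^2/\sqrt\eps)\leq C\delta$.
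\end{proof}

This completes the proof of Theorem~\ref{main} in case (a).

\section{The Critical Scaling}

In this section $\delta/\sqrt\eps$ lies between two positive constants, and
$\zeta$ is a small positive multiple of $|v|^2-D-2$. The solutions need not
be conservative. The bound \eqref{defectbound} no longer tends to zero.
However, the flux of $\zeta$ is so small that we can afford a steep cutoff
around the set that carries the defect.

\begin{Prop}\label{critical}
For every $\chi\in C_c^1(\Omega)$,
\[
\sup_{0\leq t\leq T}
\Big|\int_\Omega\chi\,\<\zeta\,(w(t)-w(0))\>\Big|\to0
\quad\text{as }\eps\to0 .
\]
\end{Prop}

\begin{proof}
Fix $\eta>0$, and let $E$ be the set given by Lemma~\ref{balls} below for
$\Omega_0=\operatorname{supp}\chi$. Put $\ell=\delta^{1-1/(2D)}$. Choose a
smooth function $\phi$ with values in $[0,1]$ that vanishes on $E$, equals
$1$ at distance more than $\ell$ from $E$, and has
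$|\nabla\phi|\leq C/\ell$. The set $\{\phi\neq1\}$ has measure
$O(\delta^{1-D}\ell^D)=O(\delta^{1/2})$.

Use $\chi\phi$ as the test function in \eqref{approx} and divide by
$\delta$. By Lemma~\ref{heat} below, the flux term is
$O(\delta|\log\delta|^2/\ell)=o(1)$. By \eqref{defectbound}, the defect is
at most $C\delta+C\sqrt\eta$, with $C$ independent of $\eta$. By
\eqref{close} and the $L^2$ bound on $w$, the first term is
$\int_\Omega\chi\<\zeta(w(t)-w(0))\>+o(1)$, uniformly in $t$. Let
$\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{Lem}\label{heat}
$\int_0^T\!\int_\Omega|\<v\,\Gamma_\zeta(G)\>|\leq C\delta^2|\log\delta|^2$.
\end{Lem}

\begin{proof}
Let $q=2-1/s$, and let $p\in[2,\infty)$ be its conjugate exponent. By (B3)
and Young's inequality for integral operators, the symmetric kernel
$\bar b/(aa_1)$ defines a bounded bilinear form on $L^{2/q}(aMdv)$.
Evaluating this form at $|w|^q$ gives
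$\|ww_1\|_{L^q(d\mu)}\leq C\<aw^2\>$.

The function $B=v_i\zeta$ is orthogonal to the collision invariants, and it
lies in $L^p(a^{1-p}Mdv)$ by (B2). Take $\widehat B$ from \eqref{fredholm}.
Then $\Delta\widehat B\in L^p(d\mu)\subset L^2(d\mu)$, so \eqref{deltaw} and
H\"older's inequality give
\[
|\<Bw\>|=\tfrac14\big|\lA\Delta\widehat B\,\Delta w\rA\big|
\leq C\delta^{-1}\lA r\rA^{1/2}+C\delta\<\sigma w^2\> .
\]
Now $\delta w^2=4|g_\eps-w|$. By \eqref{bounds} and \eqref{close}, the
integral of the right side is $O(\sqrt\eps+\delta|\log\delta|^2)$. Another
use of \eqref{close} replaces $\zeta w$ by $\Gamma_\zeta(G)/\delta$.
\end{proof}

\begin{Lem}\label{balls}
Let $\eta>0$ and let $\Omega_0\subset\Omega$ be compact. For all small
$\eps$ there is a union $E$ of at most $C_\eta\delta^{1-D}$ balls of radius
$2\delta$ such that
\[
\int_0^T\!\!\int_{\Omega_0\setminus E}m\leq\eta\,\delta^2 .
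\]
\end{Lem}

\begin{proof}
On $\{G>K\}$ we have $\nu G\leq2h(G)\,\nu/\log G$. By \eqref{nu}, the ratio
$\nu/\log G$ tends to zero on this set as $|v|+G\to\infty$. So for each
$\eta'>0$ there is an $R$ such that
\[
m\leq\eta'\<h(G)\>+C_RN,\quad\text{where}\quad
N=\int f\,dv,\quad f=\psi(G)\One_{|v|\leq R}.
\]
It is therefore enough to prove the lemma with $N$ in place of $m$, for a
fixed $R$.

\smallskip\noindent\emph{Relaxation.}
We claim that there is an $h_0>0$ such that
\begin{equation}\label{relax}
N\leq C\lA r\rA\quad\text{wherever}\quad\<h(G)\>\leq h_0 .
\end{equation}
The set $\mathcal A=\{|v|\leq R+1:|G-1|>1/10\}$ has Lebesgue measure at most
$C\<h(G)\>$. Let $\pi$ be the finite measure $b(\omega,z)\,d\omega\,dz$ on
$\mathbb S^{D-1}\times\{|z|\leq1\}$. The velocities $v_1$, $v'$, $v_1'$ are
obtained by adding to $v$ the vectors
\[
z,\qquad(\omega\cdot z)\,\omega,\qquad z-(\omega\cdot z)\,\omega .
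\]
The image of $\pi$ under each of these maps is absolutely continuous,
because it is rotation invariant and the modulus has a density.

Hence, if $h_0$ is small, then for every $|v|\leq R$ at least half of the
mass of $\pi$ is carried by collisions with $v_1,v',v_1'\notin\mathcal A$.
If $f(v)>0$, these collisions have $X\geq1.8$ and $X'\leq1.21$, so $r$ is
bounded below on them. Thus $f(v)\leq C\int r\,d\pi$. Integrating over
$|v|\leq R$, where $MM_1$ is bounded below, gives \eqref{relax}.

Let $\mathcal S\subset[0,T+1]\times\Omega$ be the set where $\<h(G)\>>h_0$.
By \eqref{bounds}, $|\mathcal S|\leq C\delta^2$, and the integral of $N$
over the rest of $[0,T+1]\times\Omega$ is at most $C\eps\delta^2$.

\smallskip\noindent\emph{Dispersion.}
Fix $0<\lambda<1/(2R)$, and let $\lambda\delta\leq\tau\leq2\lambda\delta$.
Integrate the equation for $\psi(G)$ along characteristics. By
Lemma~\ref{psi}, the difference $f(t+\tau,x+\tau v,v)-f(t,x,v)$ has norm at
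most $C\tau\delta$ in $L^1([0,T]\times\Omega_0\times\RD)$. Since $f\leq1$,
it follows that on this set
\[
f(t,x,v)\leq\One_{\mathcal S}(t+\tau,x+\tau v)\One_{|v|\leq R}+F_\tau,
\qquad\|F_\tau\|_{L^1}\leq C(\lambda+\eps)\delta^2,
\]
where $F_\tau\geq0$ and $C$ is independent of $\lambda$. Integrate in $v$,
substitute $y=x+\tau v$, and average over $\tau$. We obtain
\[
N(t,x)\leq\frac{V(x)}{(\lambda\delta)^{D+1}}+F(t,x),\qquad
V(x)=\big|\{(t',y)\in\mathcal S:|y-x|<\delta\}\big|,
\]
with $\|F\|_{L^1}\leq C(\lambda+\eps)\delta^2$.

Let $E_0=\{x:V(x)>\lambda(\lambda\delta)^{D+1}\}$. For $x\notin E_0$ we have
$N\leq\lambda+F$. Using this on $\mathcal S$ and \eqref{relax} elsewhere
gives
\[
\int_0^T\!\!\int_{\Omega_0\setminus E_0}N\leq C(\lambda+\eps)\delta^2,
\]
which is at most $\eta\delta^2$ when $\lambda$ and $\eps$ are small.

Finally, take a maximal set of points of $E_0$ at mutual distance at least
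$2\delta$. The balls of radius $\delta$ about them are disjoint, so their
number is at most
$|\mathcal S|\lambda^{-D-2}\delta^{-D-1}\leq C_\lambda\delta^{1-D}$. The
balls of radius $2\delta$ about them cover $E_0$.
\end{proof}

This completes the proof of Theorem~\ref{main} in case (b).

We close with the compactness assertion (4.9) of \cite{JLM}, which is the
key step in the proof of Lemma~4.1 there. It states that
$g_\eps^2/\sqrt{1+\delta_\eps^2g_\eps^2}$ is relatively weakly compact in
$L^1(aMdv\,dx\,dt)$, locally in time. But a concentrated initial profile of
$D\theta-2\rho$ does not spread.

\begin{Prop}\label{counter}
Let $|\Omega|=1$. There are $\eps_k\to0$ and data satisfying the hypotheses
of Theorem~\ref{main} with $\delta_k=\sqrt{\eps_k}$, together with
corresponding renormalized solutions, for which
$g_k^2/\sqrt{1+\delta_k^2g_k^2}$ is not equi-integrable with respect to
$aMdv\,dx\,dt$ on $0\leq t\leq1$.
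\end{Prop}

\begin{proof}
Choose $\chi_k\in C^1_c(\Omega)$ with $\|\chi_k\|_2=1$ and supports $B_k$
whose measures tend to zero. Choose a bounded function $\xi(v)$ with
$\<\xi\>=0$ and $\<\zeta\xi\>=1$. For fixed $k$ and small $\eps$, the datum
$G^\init=1+\sqrt\eps\,\chi_k\xi$ is positive, has mass $1$, and satisfies
$H(G^\init)\leq\eps\<\xi^2\>$. Take any renormalized solution for each such
datum. By Proposition~\ref{critical} we can choose $\eps_k\leq1/k$ so that
\[
\int_\Omega\chi_k\<\zeta w_k(t)\>\geq\tfrac12\quad\text{for }0\leq t\leq1 .
\]
The initial moments of this sequence tend to zero in $L^1$. By (B2),
$\<\zeta^2/a\>$ is finite, so the Cauchy--Schwarz inequality gives
$\int_0^1\!\int_{B_k}\<aw_k^2\>\geq c>0$. Since
$g_k^2/\sqrt{1+\delta_k^2g_k^2}\geq w_k^2/8$ and $|B_k|\to0$,
equi-integrability fails.
\end{proof}

\smallskip
\noindent{\bf Remark.} Proposition~\ref{counter} refutes a step in the proof
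in \cite{JLM}, not the theorem stated there. For arbitrary renormalized
solutions at the critical scaling, the results above show that every limit
point has the form \eqref{infmax} and satisfies \eqref{L3}. By
\eqref{defectbound}, it satisfies \eqref{L1} and \eqref{L2} up to source
terms that are finite measures on $[0,T]\times\overline\Omega$. We have not
shown that these measures vanish when \eqref{mass} and \eqref{momentum} are
not assumed.

\end{document}
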